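# Secret key rate of a binary source with limited interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest rate $C(r)$ of a secret key that two parties can extract from correlated bits by a public discussion of total rate $r$ with any number of rounds. The joint law of the bits is any law of full support. In particular, we prove the conjecture of Liu, Cuff and Verdú that interaction does not help for a binary symmetric source.

**Contents.** 1. Introduction. 2. Definitions and known results. 3. Chords and minimal separately concave functions. 4. Construction of the Bellman function. 5. Sharp rates via foliation. 6. Extremizers via foliation.

## 1. Introduction

Let $X,Y$ be dependent random variables with values $\pm1$, and let all four joint probabilities be positive. Take $n$ independent copies of $(X,Y)$. Alice observes the first coordinates and Bob observes the second ones. They may use private randomness, and they send $N$ public messages in turn, Alice first. Denote the transcript by $F$. At the end they compute keys $W_A,W_B$ in a finite set $\mathcal W$.

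A pair $(r,k)$ is *achievable in $N$ rounds* if the following can be arranged as $n\to\infty$:

- the product of the sizes of the message sets is at most $e^{nr+o(n)}$;
- $|\mathcal W|\ge e^{nk-o(n)}$;
- the law of $(W_A,W_B,F)$ is within $o(1)$, in total variation, of the law of $(W,W,F)$, where $W$ is uniform and independent of $F$.

Let $C_N(r)$ be the largest such $k$, and put
$$C(r)=\sup_N C_N(r).$$
Logarithms are natural, $h$ is the binary entropy, and $a*b=a(1-b)+b(1-a)$.

In [Ma] and [AC] it was proved that with unlimited communication the best key rate is $I(X;Y)$. The function $C_1$ was characterized in [CN]. For the *binary symmetric source*, where $X$ is uniform and $Y$ is obtained by flipping $X$ with probability $\varepsilon$, it can be evaluated by Mrs. Gerber's lemma [WZ]; see [CB].

In [Ty] Tyagi showed that for this source interaction does not lower the communication rate needed to reach $I(X;Y)$. In [LCV] Liu, Cuff and Verdú determined which binary sources have this property. They also showed that for the symmetric source $C$ and $C_1$ have the same slope at $r=0$, and they conjectured that
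$$C(r)=C_1(r)\quad\text{for all }r\ge0. \tag{1}$$
They expressed $C$ through a separately concave envelope and reduced (1) to an inequality in four parameters, which they tested numerically. We know of no earlier proof of (1).

For other sources additional rounds can help a great deal. We refer to [GS], where the source depends on the number of rounds, and to the survey [STW].

### 1.1. Our main results

We prove (1), also for biased $X$, and we find $C$ for all the sources described above. We say that the channel from $X$ to $Y$ is *symmetric* if $\mathbb P(Y\ne X\mid X)$ is constant.

**Theorem 1.**

1. *Suppose that the channel from $X$ to $Y$ is symmetric. Then $C(r)=C_1(r)$ for all $r\ge0$. More precisely, label the values so that $p=\mathbb P(X=-1)\le\frac12$ and $\varepsilon=\mathbb P(Y\neq X)<\frac12$. For $0\le\alpha\le p$ set*
$$k(\alpha)=h(p*\varepsilon)-h(\alpha*\varepsilon),\qquad r(\alpha)=h(p)-h(\alpha)-k(\alpha).$$
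*Then $C(r(\alpha))=k(\alpha)$, and $C(r)=I(X;Y)$ for $r\ge r(0)=H(X|Y)$.*

2. *Suppose that neither the channel from $X$ to $Y$ nor the channel from $Y$ to $X$ is symmetric. If $r>0$ and $C(r)<I(X;Y)$, then*
$$C_N(r)<C(r)\quad\text{for every }N.$$

The value of $C(r)$ in the second case is given in Theorem 2. It is expressed through the solution of one explicit ordinary differential equation of first order.

**Remark 1.** The conjecture (1) is the case $p=\frac12$ of the first part. If the channel from $Y$ to $X$ is symmetric, one message from Bob is optimal. Thus, at intermediate rates, either one message suffices or no finite number of messages does.

Both theorems follow from the exact computation of the envelope from [LCV]. We use the method by which Ivanisvili [Iv] found the sharp bound for the perturbed martingale transform; it develops ideas of [Bu] and [IOSVZ]. The minimal function is assembled from chords, and a Neumann condition on a line of symmetry determines these chords. Concavity is then read off from a *force function*, which solves a first order equation driven by a torsion. In our problem one end of each chord lies on a free boundary. The analogue of the torsion turns out to have an evident sign (Lemma 7), so we never have to estimate the four-parameter expression of [LCV].

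### 1.2. Plan of the paper

In Section 2 we recall how the problem reduces to a minimal separately concave function on a square. Section 3 treats foliations, force functions and cups for a general obstacle. In Section 4 we check the hypotheses for our obstacle and glue a candidate from eight cups. In Section 5 we derive the rates. In Section 6 we build the protocols which show that the candidate is minimal.

## 2. Definitions and known results

**Definition 1.** An *$N$-round protocol* is a sequence $U=(U_1,\dots,U_N)$ of finitely valued random variables with the following property. Given $U_1,\dots,U_{j-1}$ and $(X,Y)$, the law of $U_j$ does not depend on $Y$ for odd $j$, and does not depend on $X$ for even $j$. We put
$$K(U)=I(X;Y)-I(X;Y|U),\qquad R(U)=I(U;X|Y)+I(U;Y|X).$$

Note that $K(U)+R(U)=I(U;X,Y)$. The next statement is the only coding theorem that we use.

**Proposition 1** ([LCV]; see also [Ty], [STW]). *The set of pairs achievable in $N$ rounds is the closure of the set of nonnegative pairs $(r,k)$ such that $r\ge R(U)$ and $k\le K(U)$ for some $N$-round protocol $U$.*

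An independent coin can be included in the first message, so $C$ is concave. It is nondecreasing, and it reaches its maximum $I(X;Y)$ by $r=H(X|Y)$, as $U_1=X$ shows. For $0<s<1$ let
$$\Gamma_s=\sup_U\{(1-s)K(U)-sR(U)\}=\sup_{r\ge0}\{(1-s)C(r)-sr\}.$$
Taking a supporting line of $C$ at $r$, we get
$$C(r)=\inf_{0<s<1}\frac{sr+\Gamma_s}{1-s},\qquad r>0. \tag{2}$$
If $C(r)<I(X;Y)$, the supporting line has positive slope and the infimum is attained. Otherwise it is approached as $s\to0$.

Every source under consideration has the form
$$P^\rho_{x,y}(i,j)=\frac{(1+\rho ij)(1+xi)(1+yj)}{4Z},\qquad Z=Z(x,y)=1+\rho xy,\qquad i,j=\pm1, \tag{3}$$
with unique $\rho,x,y\in(-1,1)$ and $\rho\ne0$. To see this, expand the logarithm of the law in the basis $1,i,j,ij$. The channel from $X$ to $Y$ is symmetric exactly when $y=0$, and the reverse channel exactly when $x=0$.

For fixed $\rho$ and $s$ we define the *obstacle*
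$$f(x,y)=f^\rho(x,y)=Z\cdot\big(sH(X,Y)-I(X;Y)\big), \tag{4}$$
where the entropy and the information refer to the law (3). It is continuous on $[-1,1]^2$ and smooth inside. Relabelling the bits gives
$$f^\rho(x,y)=f^\rho(y,x)=f^\rho(-x,-y)=f^{-\rho}(x,-y). \tag{5}$$

**Definition 2** (see [AH]). A *bimartingale* is a finitely valued martingale $(\xi_j,\eta_j)_{j=0}^N$ in $[-1,1]^2$ such that $\xi$ moves only at odd steps and $\eta$ only at even steps. Trivial steps are allowed.

We introduce the Bellman function
$$M(x,y)=\sup\{\mathbb E f(\xi_N,\eta_N):\ (\xi_0,\eta_0)=(x,y)\}, \tag{6}$$
where the supremum is over bimartingales of all lengths. Concatenation of bimartingales shows that $M$ is *separately concave* on $[-1,1]^2$, that is, concave in each variable. Clearly $M\ge f$.

The next two propositions are a form of the envelope characterization in [LCV], which follows [MI]. The passage to independent inputs is also used in [DFHL].

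**Proposition 2.** *Each $N$-round protocol for the source (3) gives a bimartingale of length $N$ starting at $(x,y)$ such that, for all $s$,*
$$(1-s)K(U)-sR(U)=\frac{\mathbb Ef(\xi_N,\eta_N)-f(x,y)}{Z(x,y)}. \tag{7}$$
*Each bimartingale starting at $(x,y)$ arises in this way. In particular, $\Gamma_s=(M-f)(x,y)/Z(x,y)$.*

*Proof.* Let $\mathbb Q$ be the law obtained by running the protocol on independent bits with means $x$ and $y$. Under $\mathbb Q$ the bits remain independent given the messages, and their conditional means $(\xi_j,\eta_j)$ form a bimartingale.

The true law has density $(1+\rho XY)/Z(x,y)$ with respect to $\mathbb Q$. Hence the true posterior is $P^\rho_{\xi_N,\eta_N}$, and the true law of $U$ has density $Z(\xi_N,\eta_N)/Z(x,y)$. The left side of (7) equals $K(U)-sI(U;X,Y)$, which is the expected increment of $sH(X,Y)-I(X;Y)$ from the prior to the posterior. This gives (7).

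Conversely, suppose that $\xi$ has to move to $\xi'$ with probability $q(\xi')$. Alice announces $\xi'$ with probability $q(\xi')(1+X\xi')/(1+X\xi)$. Bob acts similarly. ∎

**Proposition 3.** *If $B$ is continuous and separately concave on $(-1,1)^2$, and $B\ge f$ there, then $B\ge M$ there.*

*Proof.* For $0<\lambda<1$, Jensen's inequality gives $\mathbb Ef(\lambda\xi_N,\lambda\eta_N)\le B(\lambda x,\lambda y)$. Let $\lambda\to1$. ∎

**Remark 2.** The value $C_N(r)$ is attained by a protocol. Indeed, by (7), $K$ and $R$ are determined by the expectations of two continuous functions of $(\xi_N,\eta_N)$. At each step we can preserve these two conditional expectations and the mean of the moving coordinate while keeping at most four outcomes, by Carathéodory's theorem. The $N$-round protocols with four-valued messages form a compact set.

Our strategy is to construct a candidate $B$ that satisfies Proposition 3, and then to exhibit bimartingales showing that $M\ge B$.

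## 3. Chords and minimal separately concave functions

### 3.1. Foliation

In this section $f$ is any function that is continuous on $[-1,1]^2$, smooth inside, and symmetric in $x,y$. We assume that
$$f_{xx}=-\frac{Q(x,y)}{\delta(x)^2},\qquad f_{yy}=-\frac{Q(x,y)}{\delta(y)^2}, \tag{8}$$
where $\delta$ is smooth on $(-1,1)$, $0<\delta\le1$, and $\delta'\le0$ on $[0,1)$. Put
$$\partial_1=\delta(x)\partial_x,\qquad \partial_2=\delta(y)\partial_y,\qquad T=\frac{Q}{\sqrt{\delta(x)\delta(y)}},\qquad \tau_\pm=(\partial_1\pm\partial_2)T.$$
The functions $\tau_\pm$ play the role that the torsion of the boundary curve has in [Iv]. We impose three requirements.

- **(A)** For $0\le y<1$, the function $Q(\cdot,y)$ has on $[0,1)$ the same sign as some strictly increasing function. Moreover, $f_x\to-\infty$ as $x\to1$, locally uniformly in $y$.
- **(B)** There is $x_0\in(0,1)$ with $f_x(x_0,0)=0$, $Q(x_0,0)>0$ and $f(x_0,0)>f(0,0)$.
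- **(C)** We have $\tau_+>0$ and $\tau_->0$ in the open set $O=\{|y|<x<1,\ Q>0\}$.

We look for a function that is affine on horizontal chords from $(y,y)$ to $(\ell(y),y)$ and is tangent to $f$ at their right ends:
$$B(x,y)=f(\ell(y),y)+m(y)(x-\ell(y)),\qquad m(y)=f_x(\ell(y),y). \tag{9}$$
To reflect $B$ smoothly in the diagonal we need $B_x=B_y$ there. As Lemma 1 shows, this is ensured by the initial value problem
$$\ell'(y)=\frac{G}{f_{xx}}(\ell(y),y),\qquad \ell(0)=x_0,\qquad\text{where}\quad G=\frac{f_y-f_x}{x-y}-f_{xy}. \tag{10}$$
Since $f_y-f_x$ vanishes on the diagonal, $G$ is smooth in the whole open square.

Let $[0,c)$, $c\le1$, be the maximal interval on which the solution of (10) exists with $(\ell(y),y)\in O$. The domain of the foliation is
$$\Omega=\{0\le y<c,\ y\le x\le\ell(y)\}.$$
We define the normalized slope of the free boundary by
$$\sigma(y)=\ell'(y)\,\frac{\delta(y)}{\delta(\ell(y))}.$$
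In the rest of this section, $Q,T,G,\tau_\pm$ and the derivatives of $f$ are evaluated at $(\ell(y),y)$ unless other arguments are shown.

**Lemma 1.** *In $\Omega$ we have $B_x=m$. On each chord, $B_y$ is the affine function equal to $m$ at the left end and to $f_y$ at the right end. Moreover,*
$$B_{xx}=0,\qquad B_{yy}=m''(y)(x-y),\qquad m''=-\frac{Q\,(1-\sigma^2)}{\delta(y)^2(\ell-y)}. \tag{11}$$
*The function $V(y)=B(y,y)$ satisfies $V'=2m$.*

*Proof.* Differentiation of (9) gives $B_x=m$ and $B_y=f_y+m'(x-\ell)$. Since $m'=f_{xx}\ell'+f_{xy}$, equation (10) says that
$$m'(\ell-y)=f_y-m.$$
This proves the claims about $B_y$ and $V'$. Differentiating the last identity, we get
$$m''(\ell-y)=f_{yy}+(f_{xy}-m')\ell'=f_{yy}-f_{xx}\ell'^{\,2}.$$
With (8) this gives the formula for $m''$. Finally,
$$B_{yy}=f_{yy}+(f_{xy}-m')\ell'+m''(x-\ell)=m''(x-y).\qquad∎$$

Thus concavity across the chords is equivalent to $|\sigma|\le1$. To control $\sigma$ we introduce two *force functions*
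$$\mathcal F_\pm=(1\pm\sigma)T.$$
A dot will denote the derivative $\delta(y)\,d/dy$ along the free boundary. On functions of $(x,y)$ it acts as $\sigma\partial_1+\partial_2$.

**Lemma 2.** *Let $\beta=\dfrac{\delta(\ell)}{\ell-y}-\dfrac{\delta'(\ell)}2$. Then*
$$\dot{\mathcal F}_+=(1-\sigma)(\beta\mathcal F_+-\tau_-),\qquad \dot{\mathcal F}_-=(1+\sigma)(\tau_+-\beta\mathcal F_-). \tag{12}$$

*Proof.* Along the free boundary,
$$m'-f_{xy}=G=f_{xx}\ell'=-\frac{\sigma Q}{\delta(\ell)\delta(y)}. \tag{13}$$
By (8),
$$(f_{xy})^{\textstyle\cdot}=\sigma\delta(\ell)f_{xxy}+\delta(y)f_{xyy}=-\frac{\sigma\partial_2Q+\partial_1Q}{\delta(\ell)\delta(y)}.$$
Differentiate (13), substitute $m''$ from (11), and multiply by $-\delta(\ell)\delta(y)/Q$. The result is
$$\dot\sigma+\sigma\Big(\ln\frac{Q}{\delta(\ell)\delta(y)}\Big)^{\textstyle\cdot}=\frac{\delta(\ell)(1-\sigma^2)}{\ell-y}-\partial_1\ln Q-\sigma\,\partial_2\ln Q.$$
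Put $L_i=\partial_i\ln T$. Then
$$\partial_1\ln Q=L_1+\tfrac12\delta'(x),\qquad \partial_1\ln\frac{Q}{\delta(x)\delta(y)}=L_1-\tfrac12\delta'(x),$$
and similarly for $\partial_2$. The terms with $\delta'(y)$ cancel, and we obtain
$$\dot\sigma=(1-\sigma^2)\beta-(1+\sigma^2)L_1-2\sigma L_2.$$
Since $\dot T=T(\sigma L_1+L_2)$, it follows that
$$\frac{\dot{\mathcal F}_+}{T}=(1-\sigma^2)\beta-(1-\sigma)(L_1-L_2),\qquad \frac{\dot{\mathcal F}_-}{T}=-(1-\sigma^2)\beta+(1+\sigma)(L_1+L_2).$$
This is (12). ∎

### 3.2. Cup

We now show that the chords stay above the obstacle and, provided $\sigma(0)<1$, shrink to the point $(c,c)$. By analogy with [IOSVZ] and [Iv], we then call $\Omega$ a *cup* and $(c,c)$ its *tip*.

**Lemma 3.** *We have $B(x,y)>f(x,y)$ for $0\le y<c$ and $y\le x<\ell(y)$.*

*Proof.* Fix $y$ and put $e(x)=B(x,y)-f(x,y)$. Then $e(\ell)=e'(\ell)=0$, and $e''$ has the sign of $Q(\cdot,y)$. By (A), there is $x_1\in[y,\ell)$ such that $e$ is concave on $[y,x_1]$ and strictly convex on $[x_1,\ell]$. Hence $e>0$ on $[x_1,\ell)$. By concavity it remains to prove that
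$$D(y):=e(y)=V(y)-f(y,y)$$
is positive.

We have $D(0)>0$ by (B). Suppose that $y$ is the first zero of $D$. Then $x_1>y$, and concavity together with $e(x_1)>0$ gives $e'(y)>0$. By Lemma 1 and the symmetry of $f$,
$$D'(y)=2m(y)-2f_x(y,y)=2e'(y)>0.$$
This is impossible at a first zero. ∎

**Lemma 4.** *If $\ell(y)$ has a limit $\ell_*$ as $y\to c$, then $\ell_*=c$.*

*Proof.* Suppose that $\ell_*>c$.

If $\ell_*=1$, then $m\to-\infty$ by (A). Thus $V=f(\ell,y)-m(\ell-y)\to+\infty$, although $V'=2m<0$ near $c$. This is a contradiction.

If $\ell_*<1$, then $Q(\ell_*,c)=0$, since otherwise the solution could be continued. By (A), $f(\cdot,c)$ is then strictly convex on $[c,\ell_*]$. Its tangent line at $\ell_*$ passes strictly below it at $c$. Hence $D(y)<0$ near $c$, contrary to Lemma 3. ∎

**Lemma 5.** *We have $\sigma>-1$ on $[0,c)$. If in addition $\sigma(0)<1$, then $|\sigma|<1$ on $[0,c)$, and $\ell(y)\to c$ as $y\to c$.*

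*Proof.* Note that $T>0$ and $\beta\ge\delta(\ell)/(\ell-y)>0$.

Suppose that $\mathcal F_+(y_1)\le0$ for some $y_1\in[0,c)$. Wherever $\mathcal F_+\le0$ we have $\sigma\le-1$, so $\dot{\mathcal F}_+<0$ by (12) and (C). Therefore $\mathcal F_+<0$ on $(y_1,c)$. In particular $\ell$ decreases there, and Lemma 4 gives $\ell-y\to0$.

Put $\kappa=\delta(\ell(y_1))>0$. On $(y_1,c)$ we have $\delta(\ell)\ge\kappa$, and so
$$(\ln|\mathcal F_+|)^{\textstyle\cdot}\ge(1-\sigma)\beta\ge\kappa\,\frac{1-\sigma}{\ell-y}\ge\kappa\,\frac{\delta(y)-\sigma\delta(\ell)}{\ell-y}=-\kappa\,(\ln(\ell-y))^{\textstyle\cdot}.$$
Thus $|\mathcal F_+|(\ell-y)^\kappa$ is nondecreasing, and $|\mathcal F_+|\to\infty$. On the other hand, (13) gives
$$\mathcal F_+=T-G\sqrt{\delta(\ell)\delta(y)}.$$
This is bounded, because the free boundary stays in the compact set $[0,\ell(y_1)]^2$. The contradiction proves that $\sigma>-1$.

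Now let $\sigma(0)<1$, that is, $\mathcal F_-(0)>0$. At a zero of $\mathcal F_-$ we would have $\dot{\mathcal F}_-=2\tau_+>0$. So there is no first zero, and $\sigma<1$ throughout. Finally, $|\ell'|\le\delta(\ell)/\delta(y)\le1$. Hence $\ell$ has a limit at $c$, and Lemma 4 applies. ∎

## 4. Construction of the Bellman function

### 4.1. The obstacle and its torsion

We return to the function (4). Put
$$\delta(x)=\sqrt{(1-x^2)(1-\rho^2x^2)},$$
$$u=\sqrt{(1-\rho^2x^2)(1-\rho^2y^2)},\qquad v=\sqrt{(1-x^2)(1-y^2)},\qquad\theta=\frac vu.$$
In the open square $0<\theta\le1$, and $\theta$ is strictly decreasing in $|x|$ and in $|y|$.

**Lemma 6.** *The equalities (8) hold with $Q=u^2(s-\rho^2\theta^2)/Z$.*

*Proof.* We have
$$f=sZH(X)-ZH(Y)+(1+s)ZH(Y|X).$$
The marginals of (3) are given by
$$Z\,\mathbb P(X=\pm1)=\tfrac12(1\pm x)(1\pm\rho y),\qquad Z\,\mathbb P(Y=\pm1)=\tfrac12(1\pm\rho x)(1\pm y).$$
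The law of $Y$ given $X$ does not depend on $x$. Hence $ZH(Y|X)$ is affine in $x$.

For positive affine functions $p_\pm$ with sum $Z$,
$$(Z\ln Z-p_+\ln p_+-p_-\ln p_-)''=-\frac{(p_+'p_--p_-'p_+)^2}{Zp_+p_-}.$$
Applying this to the two marginals, we get
$$f_{xx}=\frac1Z\Big(\frac{\rho^2(1-y^2)}{1-\rho^2x^2}-\frac{s(1-\rho^2y^2)}{1-x^2}\Big)=-\frac{su^2-\rho^2v^2}{Z\,\delta(x)^2}.$$
The formula for $f_{yy}$ follows by symmetry. ∎

If $s\ge\rho^2$, then $Q\ge0$ and $f$ is separately concave. In this case $M=f$ in the open square by Proposition 3, and we set $B=f$. For the rest of this section let $0<s<\rho^2$.

Requirement (A) holds because $Q$ has the sign of $s-\rho^2\theta^2$, and $-f_{xx}$ is of order $1/(1-x)$ as $x\to1$.

On the horizontal axis,
$$f_x(x,0)=\rho\operatorname{artanh}(\rho x)-s\operatorname{artanh}x.$$
This function vanishes at $0$. By Lemma 6, on $(0,1)$ it first increases and then decreases to $-\infty$. So it has a unique zero $x_0\in(0,1)$, and (B) holds. The number $x_0$ is determined by
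$$s=\frac{\rho\operatorname{artanh}(\rho x_0)}{\operatorname{artanh}x_0}, \tag{14}$$
and it is the same for $\rho$ and $-\rho$. By strict convexity of $\operatorname{artanh}$ on $[0,1)$, every $x_0\in(0,1)$ corresponds to some $s\in(0,\rho^2)$.

**Lemma 7.** *Let $S=\dfrac{x\delta(y)+y\delta(x)}{1-\rho^2x^2y^2}$. Wherever $Q>0$, we have*
$$\tau_+=\frac{TS}2\left(\frac{(1-\rho\theta)^2}{\theta}+\frac{4\rho^2\theta(1-s)}{s-\rho^2\theta^2}\right). \tag{15}$$
*Consequently, requirement (C) holds.*

*Proof.* Write $a_1=\sqrt{1-x^2}$ and $b_1=\sqrt{1-\rho^2x^2}$, and let $a_2,b_2$ be the same functions of $y$. Put $\mathcal D=\partial_1+\partial_2$. Then
$$\mathcal Du=-\rho^2(xa_1b_2+yb_1a_2),\qquad \mathcal Dv=-(xb_1a_2+ya_1b_2).$$
Multiplying out gives the two identities
$$(xa_2b_2+ya_1b_1)(v+xyu)=(1-\rho^2x^2y^2)(xa_1b_2+yb_1a_2),$$
$$(xa_2b_2+ya_1b_1)(u+\rho^2xyv)=(1-\rho^2x^2y^2)(xb_1a_2+ya_1b_2).$$
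From these, and from $\mathcal DZ=\rho(x\delta(y)+y\delta(x))$, we obtain
$$\mathcal D\ln u=-S(\rho^2\theta+\rho^2xy),\qquad \mathcal D\ln v=-S(\theta^{-1}+\rho^2xy),\qquad \mathcal D\ln Z=S(\rho-\rho^2xy).$$
In particular, $\mathcal D\theta=-S(1-\rho^2\theta^2)$.

Since $\delta(x)\delta(y)=uv$, we have $T^2=(s-\rho^2\theta^2)^2u^3v^{-1}Z^{-2}$. Therefore
$$2\,\mathcal D\ln T=S\left(\frac{4\rho^2\theta(1-\rho^2\theta^2)}{s-\rho^2\theta^2}-3\rho^2\theta+\frac1\theta-2\rho\right).$$
Writing $1-\rho^2\theta^2=(s-\rho^2\theta^2)+(1-s)$, we arrive at (15).

The function $x/\delta(x)$ is odd and strictly increasing. Hence $S>0$ when $x+y>0$, and so $\tau_+>0$ in $O$. The substitution $(y,\rho)\mapsto(-y,-\rho)$ preserves $T$ and $O$ and exchanges $\tau_+$ with $\tau_-$. Thus $\tau_->0$ in $O$ as well. ∎

### 4.2. Construction of a candidate for $M$

Section 3 now applies to both $f^\rho$ and $f^{-\rho}$. We mark the resulting objects by superscripts. Using the two signs together supplies the initial condition required in Lemma 5.

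**Lemma 8.** *We have $|\sigma^\rho|<1$ on $[0,c^\rho)$, and $\ell^\rho(y)\to c^\rho$ as $y\to c^\rho$. The same holds for $-\rho$.*

*Proof.* At $(x_0,0)$ we have $f_x=0$, so $G=f_y/x_0-f_{xy}$. By (5), replacing $\rho$ with $-\rho$ changes the sign of this number and preserves $f_{xx}(x_0,0)$. Hence
$$\sigma^{-\rho}(0)=-\sigma^\rho(0).$$
By the first part of Lemma 5 both numbers exceed $-1$. So both are less than $1$, and the second part of that lemma applies. ∎

On the triangle $\{0\le y\le x<1\}$ we define $B^{\rho}$ by (9) in $\Omega^\rho$, and we set $B^\rho=f^\rho$ elsewhere. We do the same for $-\rho$. Then we extend these functions to the open square by the symmetries (5):
$$B^\rho(x,y)=B^\rho(y,x)=B^\rho(-x,-y)=B^{-\rho}(x,-y).$$
The definitions agree on the axes, where
$$B^{\pm\rho}(x,0)=f(\max\{|x|,x_0\},0). \tag{16}$$

Our candidate is $B=B^\rho$. Its domain contains eight cups, four with horizontal chords and four with vertical chords. They meet in pairs along the diagonals and along the axes. Outside the cups $B=f$. By Lemma 3, $B\ge f$ everywhere.

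**Lemma 9.** *The function $B$ is $C^1$ in the open square.*

*Proof.* The values of adjacent pieces agree, so we compare their gradients by Lemma 1.

On the free boundary $\nabla B=\nabla f$. On the diagonal $B_x=B_y$, so $B$ and its reflection have the same gradient.

On the segment $[0,x_0]\times\{0\}$ we have $m(0)=0$. The gradient from above is therefore
$$\Big(0,\ \frac x{x_0}f^\rho_y(x_0,0)\Big),$$
and the gradient from below is $\big(0,-\frac x{x_0}f_y^{-\rho}(x_0,0)\big)$. These coincide by (5).

Finally, suppose that $c<1$. As $y\to c$, both $m(y)$ and $f_y(\ell(y),y)$ tend to $f_x(c,c)=f_y(c,c)$. Hence $B\to f(c,c)$ and $\nabla B\to\nabla f(c,c)$ at the tip. The remaining interfaces are images of these under the symmetries. ∎

### 4.3. Concavity in both directions

**Lemma 10.** *The function $B$ is separately concave. If $B$ is affine on a nontrivial horizontal or vertical segment that is not contained in an axis, then this segment lies in a single chord.*

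*Proof.* By symmetry it suffices to consider the variable $x$. Remove the tips from the open square. What remains is covered by nine relatively closed pieces: the eight cups and the closure $E$ of their complement. On each piece $B$ is the restriction of a smooth function.

- In a cup with horizontal chords, $B_{xx}=0$.
- In a cup with vertical chords, $B_{xx}\le0$ by (11), with the variables exchanged, and Lemma 8. The inequality is strict off the diagonals.
- On $E$ we have $B=f$ and $Q>0$, so $B_{xx}<0$.

To check that $Q>0$ on $E$, let $0\le y\le x$. If $y<c$, then $x\ge\ell(y)$ and $Q(\ell(y),y)>0$. If $y\ge c$, then $(x,y)\ne(c,c)$, and $Q(c,c)\ge0$ by Lemma 8. In both cases the strict monotonicity of $\theta$ gives $Q(x,y)>0$.

It follows that along a horizontal line the continuous function $B_x$ has nonpositive upper Dini derivatives except at finitely many points. Hence it is nonincreasing. These Dini derivatives are strictly negative at every point that is neither a tip nor a point of a horizontal chord. A horizontal line other than the axis contains at most two horizontal chords, and they are disjoint. This proves the second claim. ∎

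By Proposition 3 we conclude that $B\ge M$. The opposite inequality is proved in Section 6, independently of Section 5. Thus
$$M=B\quad\text{in }(-1,1)^2. \tag{17}$$

## 5. Sharp rates via foliation

### 5.1. Main theorem

Exchanging the players or relabelling the values of a bit does not change $C$. So we may assume that $0\le y\le x<1$ in (3), with $\rho$ of either sign.

**Theorem 2.** *Let $(X,Y)$ have the law (3), where $0<|\rho|<1$ and $0\le y\le x<1$. For $0<s<\rho^2$, let $f$ be given by (4) and $x_0$ by (14). Let $\ell$ solve*
$$\ell'(t)=\frac1{f_{xx}}\left(\frac{f_y-f_x}{\ell(t)-t}-f_{xy}\right),\qquad\ell(0)=x_0,$$
*with the derivatives of $f$ taken at $(\ell(t),t)$. This solution exists on an interval $[0,c)$, $c\le1$, on which $t<\ell(t)<1$, and $\ell(t)\to c$ as $t\to c$. For every $r>0$,*
$$C(r)=\inf_{0<s<1}\frac{sr+\Gamma_s}{1-s},$$
*where*
$$\Gamma_s=\begin{cases}\dfrac{f(\ell(y),y)+f_x(\ell(y),y)\,(x-\ell(y))-f(x,y)}{1+\rho xy},& s<\rho^2,\ \ y<c,\ \ x<\ell(y);\\[3mm] 0,&\text{otherwise.}\end{cases}$$

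*Proof.* The statement about $\ell$ is Lemma 8. The formula follows from (2), Proposition 2, (17) and (9). ∎

We now deduce the two parts of Theorem 1.

### 5.2. Case $y=0$

Here $x=1-2p$ and $\rho=1-2\varepsilon$. For $0\le\alpha<p$ let Alice send the one message $U^\alpha$ that moves $(x,0)$ to the two points $(\pm(1-2\alpha),0)$. Given this message, $X$ has entropy $h(\alpha)$ and the channel from $X$ to $Y$ is unchanged. Therefore
$$K(U^\alpha)=k(\alpha),\qquad R(U^\alpha)=r(\alpha).$$

Let $0<\alpha<p$. Put $x_0=1-2\alpha$ and choose $s$ by (14). By (16), $B(x,0)=f(\pm x_0,0)$. Since $M\le B$, equality (7) shows that every protocol $U$ satisfies
$$(1-s)K(U)-sR(U)\le(1-s)k(\alpha)-s\,r(\alpha).$$
So $R(U)\le r(\alpha)$ implies $K(U)\le k(\alpha)$. By Proposition 1 and Remark 2,
$$C(r(\alpha))=C_1(r(\alpha))=k(\alpha).$$

The same holds at $\alpha=0$, since $k(0)=I(X;Y)$ bounds every $K(U)$. At $\alpha=p$ we have $r(p)=k(p)=0$, and $C(0)=0$ follows from $\Gamma_{\rho^2}=0$. By continuity, the values $r(\alpha)$ cover $[0,H(X|Y)]$. For larger $r$ both $C$ and $C_1$ equal $I(X;Y)$. This proves the first part of Theorem 1.

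### 5.3. Case $xy\ne0$

Let $r>0$ and $C(r)<I(X;Y)$. By concavity, $C(r)>0$. Suppose that $C_N(r)=C(r)$. By Remark 2 there is a protocol with $K(U)=C(r)$ and $R(U)\le r$.

Take the value of $s$ that attains the infimum in (2). Then $U$ attains $\Gamma_s$, so its bimartingale satisfies
$$\mathbb Ef(\xi_N,\eta_N)=M(x,y).$$
This bimartingale is not constant, since $K(U)>0$.

The sequence $\mathbb EM(\xi_j,\eta_j)$ is nonincreasing, and $M\ge f$. Hence $M=f$ at all terminal points, and the outcomes of each step span a segment on which $M$ is affine.

If $s\ge\rho^2$, then $M=f$ in the open square. By Lemma 6 this function is strictly concave in each variable, so no nontrivial step is possible.

Let $s<\rho^2$. By (17) and Lemma 10, a nontrivial step from a point off the axes stays inside one chord. Such a chord meets neither the axes nor the boundary of the square. By induction, every nontrivial step is of this kind. Choose one that is followed by no other nontrivial step. Its outcomes give two distinct points of one chord at which $B=f$. This contradicts Lemma 3, and Theorem 1 is proved. ∎

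## 6. Extremizers via foliation

It remains to show that $M\ge B$ for $s<\rho^2$. Outside the cups the constant bimartingale suffices. By symmetry we only have to consider a point $(x,y)\in\Omega$.

### 6.1. Case $y=0$

One step from $(x,0)$ to $(\pm x_0,0)$ gives $M(x,0)\ge f(x_0,0)=B(x,0)$. In particular, $M(0,0)=V(0)$.

### 6.2. Case $0<y<c$

**Extremizers on the diagonal.** We move towards the origin along a staircase with small steps. Protocols of this type were used for the AND function in [MI] and [BGPW].

Let $\Delta=y/L$, where $L$ is a large integer. For $t\in\{\Delta,2\Delta,\dots,y\}$ put
$$\ell=\ell(t),\qquad q=\frac{\Delta}{\ell-t+\Delta}.$$
From $(t,t)$, Alice moves to $(\ell,t)$ with probability $q$, and the protocol stops. Otherwise she moves to $(t-\Delta,t)$. From there Bob moves to $(t-\Delta,\ell)$ with probability $q$, and the protocol stops. Otherwise he moves to $(t-\Delta,t-\Delta)$. Both steps preserve the mean, so
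$$M(t,t)\ge qf(\ell,t)+q(1-q)f(t-\Delta,\ell)+(1-q)^2M(t-\Delta,t-\Delta). \tag{18}$$

On $[0,y]$ the functions $\ell$ and $V$ are smooth, and $\ell(t)-t$ is bounded away from zero. If we replace $M(t-\Delta,t-\Delta)$ by $V(t-\Delta)$, the right side of (18) becomes
$$V(t)+\Delta\left(\frac{2\,(f(\ell,t)-V(t))}{\ell-t}-V'(t)\right)+O(\Delta^2),$$
uniformly in $t$. The expression in parentheses vanishes, because $f(\ell,t)-V(t)=m(t)(\ell-t)$ and $V'=2m$.

Therefore the nonnegative function $d(t)=V(t)-M(t,t)$ satisfies
$$d(t)\le d(t-\Delta)+O(\Delta^2),\qquad d(0)=0.$$
Summing over the $L$ steps gives $d(y)=O(1/L)$. Letting $L\to\infty$, we get $M(y,y)=V(y)$.

**Extremizers on a chord.** We now know that $M\ge B$ at both ends $(y,y)$ and $(\ell(y),y)$ of the chord. Along the chord $M$ is concave and $B$ is affine, so $M(x,y)\ge B(x,y)$. This completes the proof of (17). ∎
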